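\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\title{A short proof that non-singular nilpotent groups are at bounded distance from their asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tashiro proved that a non-singular $2$-step nilpotent Lie group with a left invariant subFinsler metric, and any of its lattices with a word metric, is $(1,C)$-quasi-isometric to its asymptotic cone.
We give short direct proofs of both statements.
They use no property of geodesics, and they do not use Stoll's approximation theorem for word metrics.

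For a word metric, the proof needs non-singularity only at the vertices of the convex hull of the abelianized generators, so it also applies to some singular groups.
\end{abstract}

\section{Introduction}

Consider a torsion free nilpotent group $\Gamma$ with the word metric $\rho_S$ of a finite symmetric generating set $S$.
By a theorem of Pansu \cite{pan}, the spaces $(\Gamma,\frac1n\rho_S,id)$ converge to a nilpotent Lie group with a subFinsler metric $d_\infty$, the asymptotic cone of $(\Gamma,\rho_S)$.
The speed of convergence is $O(n^{-1})$ whenever $\Gamma$ admits a \emph{$(1,C)$-quasi-isometry} to the cone, that is, a map which changes distances by at most $C$ and has $C$-dense image.

Such a map exists for free abelian groups (Burago \cite{bur}), and Gromov \cite{gro} raised the problem for nilpotent groups.
Krat \cite{kra} obtained one for the Heisenberg group $H_3(\Z)$.
General rates of convergence are due to Breuillard and Le Donne \cite{bre} and to Gianella \cite{gia}; see \cite{lnt} for recent refinements on Lie groups.
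It is also shown in \cite{bre} that the rate for $\Z\times H_3(\Z)$ can be as slow as $n^{-1/2}$.
This led Fujiwara \cite{fuj} to ask whether a non-singularity assumption rules out such behaviour.
In step $2$ the assumption reads as follows.

\begin{dfn}
A simply connected $2$-step nilpotent Lie group with Lie algebra $\n$ is \emph{non-singular} if $[x,\n]=[\n,\n]$ for every $x\in\n\setminus[\n,\n]$.
\end{dfn}

Our purpose is to give simpler proofs of the two theorems of Tashiro \cite{tas} on this question.

\begin{thm}[Precisely in Theorem \ref{thmword}]\label{thm1}
A lattice in a non-singular $2$-step nilpotent Lie group, with any word metric, is $(1,C)$-quasi-isometric to its asymptotic cone for some $C>0$.
\end{thm}

\begin{thm}[Precisely in Theorem \ref{thmlie}]\label{thm2}
A non-singular $2$-step nilpotent Lie group, with any left invariant subFinsler metric, is $(1,C)$-quasi-isometric to its asymptotic cone for some $C>0$.
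\end{thm}

In \cite{tas}, Theorem \ref{thm1} is reduced to Theorem \ref{thm2} by Stoll's theorem \cite[Proposition 4.3]{sto} that $\rho_S$ is at bounded distance from a subFinsler metric.
Theorem \ref{thm2} is then proved by transferring a geodesic of length $n$ from one metric to the other.
The endpoint moves by a central element of size $O(n)$, and this error is removed by conjugating subpaths whose abelianized endpoints are far apart.
The main work, which takes up Section 3 of \cite{tas}, is to find such subpaths by bounding the number of inefficient pieces of a subdivided geodesic.
According to \cite{tas}, an argument of this kind was also known to Breuillard and other specialists.

We keep the correction by conjugation, and we obtain the subpath to be conjugated without studying geodesics.
\begin{enumerate}
\item For a word metric, linear algebra rewrites any path, up to the same error $O(n)$, as a product of boundedly many real powers of generators.
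One of the exponents is then of order $n$.
This single power absorbs the whole error, including the error of rounding the exponents, through the explicit identity (\ref{eqkey}).
Neither Stoll's theorem nor Theorem \ref{thm2} is needed.
\item For a subFinsler metric, let $D$ be the largest distance from the origin reached by the abelianized path.
One conjugation reaches the desired endpoint with length $n+O(n/D)$, and another reaches it with length $n/2+O(D+1)$.
Whatever $D$ is, one of these bounds is at most $n+O(1)$.
\end{enumerate}
Beyond the Baker--Campbell--Hausdorff formula, we quote only Chow's theorem and the cocompactness of lattices in nilpotent Lie groups.

\begin{rmk}
Words with real exponents, and the fact that in step $2$ their number of factors can be bounded, are due to Stoll \cite{sto}.
We include the few lines needed for this fact in the proof of Proposition \ref{propword}.
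What (\ref{eqkey}) replaces is his subsequent passage from real to integer exponents, which has to work in every $2$-step group.
Lemma \ref{lemconj} is a form of the correction used in \cite[Section 4]{tas}, and a related correction in Carnot groups appears in \cite{hak}.
By other methods, Le Donne and Nicolussi Golo \cite{led} proved Lipschitz estimates for Carnot metrics without abnormal geodesics.
For subRiemannian metrics, Le Donne, Nalon, Nicolussi Golo and Ryoo \cite{lnnr} proved a sharper form of Theorem \ref{thm2} on all simply connected $2$-step groups; their argument depends on the inner product.
\end{rmk}

\section{Nilpotent groups and their asymptotic cones}

Throughout, $N$ is a simply connected $2$-step nilpotent Lie group.
Non-singularity is not assumed until Section \ref{secmain}.

\subsection{The group law}

We identify $N$ with its Lie algebra $\n$ by the exponential map.
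Then $gh=g+h+\frac12[g,h]$, the identity is $0$, and $g^t=tg$ for $t\in\R$.
It follows that
\begin{align}
g_1\cdots g_k&=\sum_i g_i+\frac12\sum_{i<j}[g_i,g_j],\label{eqprod}\\
apa^{-1}&=p+[a,p].\label{eqconj}
\end{align}
Put $\z=[\n,\n]$, choose a complement $V_\infty$ of $\z$, and let $\pi:\n\to V_\infty$ be the projection along $\z$.
It is a group homomorphism, and $[g,h]=[\pi(g),\pi(h)]$.
We shall often use the following consequence of (\ref{eqprod}): adding $z\in\z$ to one factor of a product adds $z$ to the product.

Fix a Euclidean norm $|\cdot|$ on $\n$.
The symbol $O(f)$ stands for a number or vector of norm at most $Cf$, where $C$ may depend on the groups, norms and metrics, but not on the elements or integers under consideration.

\subsection{SubFinsler metrics and word metrics}

Let $V\subset\n$ be a subspace with $V+[V,V]=\n$, or equivalently $\pi(V)=V_\infty$.
Let $\|\cdot\|$ be a norm on $V$ with closed unit ball $B$.
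An absolutely continuous path $c$ is \emph{horizontal} if its velocity, translated on the left to the identity, is almost everywhere a vector $u(t)\in V$.
In our coordinates this means
\begin{equation}\label{eqode}
\dot c=u+\tfrac12[\pi(c),u].
\end{equation}
Its length is $\int\|u\|\,dt$, and the infimum of the lengths of horizontal paths between two points is the left invariant \emph{subFinsler metric} $d$.
Chow's theorem says that $d$ is finite and induces the usual topology.
We abbreviate $d(0,g)$ to $d(g)$, and likewise for other metrics.
The path $t\mapsto ta$ shows that $d(a)\le\|a\|$ for $a\in V$.

A lattice $\Gamma\subset N$ is discrete and cocompact \cite[Theorem 2.1]{rag}.
Hence, if $S$ is a finite symmetric generating set of $\Gamma$, then $\pi(S)$ spans $V_\infty$.

\subsection{The limit metric}\label{seclimit}

To the metrics $d$ and $\rho_S$ we attach, respectively, the convex bodies
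$$K=\pi(B)\qquad\text{and}\qquad K=\operatorname{conv}\pi(S).$$
In either case $K$ is the unit ball of a norm $\|\cdot\|_\infty$ on $V_\infty$, and we define $d_\infty$ to be the subFinsler metric of $(V_\infty,\|\cdot\|_\infty)$.
The body attached to $d_\infty$ is again $K$.
For $t>0$, the automorphism $\delta_t(x+z)=tx+t^2z$, where $x\in V_\infty$ and $z\in\z$, multiplies $d_\infty$ by $t$.

Let $(X,\sigma)$ be $(\Gamma,\rho_S)$ or $(N,d)$.
To prove Theorems \ref{thm1} and \ref{thm2}, it is enough to show that
\begin{equation}\label{eqgoal}
\sigma(g)-d_\infty(g)=O(1)\qquad(g\in X).
\end{equation}
Indeed, by left invariance and cocompactness, the inclusion $(X,\sigma)\to(N,d_\infty)$ is then a $(1,C)$-quasi-isometry for some $C$.
Consequently $\delta_{1/n}:(X,\frac1n\sigma)\to(N,d_\infty)$ is a $(1,C/n)$-quasi-isometry fixing $0$, so $(N,d_\infty)$ is the asymptotic cone of $(X,\sigma)$.

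\section{Paths and words in $N$}

Given $(\Gamma,S)$, choose a subset $T\subset S$ which $\pi$ maps bijectively onto the set of vertices of the polytope $K$.
Put $k_0=(\dim N+1)\,\#T$.
In this section we establish the following normal form.
From now on $n$ is a positive integer.

\begin{prop}\label{propword}
If $g\in\Gamma$ satisfies $\rho_S(g)<n$ or $d_\infty(g)<n$, then
\begin{equation}\label{eqword}
g=s_1^{t_1}\cdots s_k^{t_k}+z,\qquad s_i\in T,\quad t_i>0,\quad \sum_i t_i=n,
\end{equation}
with $z\in\z$, $z=O(n)$ and $k\le k_0$.
In particular, some $t_i$ is at least $n/k_0$.
\end{prop}

We begin with a lemma which serves for both theorems.

\begin{lem}\label{lemcut}
Let $\sigma$ be a word metric on $\Gamma$ or a subFinsler metric on $N$, and let $K$ be the body attached to it.
If $\sigma(g)<n$, then $g=x_1\cdots x_n+z$ with $x_i\in K$, $z\in\z$ and $z=O(n)$.
\end{lem}

\begin{proof}
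It suffices to write $g=h_1\cdots h_n$ with $\pi(h_i)\in K$ and $h_i=O(1)$, for then we may take $x_i=\pi(h_i)$ and $z=\sum(h_i-x_i)$.
For a word metric, take $h_i\in S\cup\{0\}$.
For a subFinsler metric, cut a horizontal path from $0$ to $g$ of length less than $n$ into $n$ pieces of length at most $1$.
Translate each piece to start at $0$, and let $h_i$ be its endpoint.
Along such a piece $c$ we have $\pi(c(t))=\int_0^t\pi(u)\in K$, and integrating (\ref{eqode}) then gives $h_i=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propword}]
Apply Lemma \ref{lemcut}.
Each $x_i$ is a convex combination $\sum_{s\in T}\lambda_s\pi(s)$, so it differs from $\prod_{s\in T}s^{\lambda_s}$, taken in any order, by an element of $\z$ of size $O(1)$.
Substituting these products and omitting zero exponents gives (\ref{eqword}) with $z=O(n)$, but with no bound on $k$ yet.

Keep this $z$, and choose an expression (\ref{eqword}) with $k$ minimal.
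Suppose that for some $s\in T$ the set $I=\{i\mid s_i=s\}$ has more than $\dim N+1$ elements.
Fix the exponents outside $I$.
Since $[s,s]=0$, formula (\ref{eqprod}) shows that the map
$$\R^I\to\n\times\R,\qquad (t_i)_{i\in I}\mapsto\Big(s_1^{t_1}\cdots s_k^{t_k},\ \sum_{i=1}^k t_i\Big)$$
is affine.
By counting dimensions, it is constant on a line through the given exponents.
Move along this line, in a direction in which some exponent decreases, until an exponent first vanishes.
This gives an expression with fewer factors, a contradiction.
Hence $k\le k_0$.
\end{proof}

\section{Proof of the main theorems}\label{secmain}

\subsection{Word metrics}

The vertices of $K$ are non-zero vectors of $V_\infty$.
So the hypothesis of the next theorem holds for every $S$ when $N$ is non-singular, and Theorem \ref{thm1} follows by Section \ref{seclimit}.

\begin{thm}\label{thmword}
Let $\Gamma$ be a lattice in $N$ with a finite symmetric generating set $S$.
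Suppose that $[v,\n]=\z$ for every vertex $v$ of $K=\operatorname{conv}\pi(S)$.
Then $|\rho_S(g)-d_\infty(g)|$ is bounded on $\Gamma$.
\end{thm}

\begin{proof}
Let $g\in\Gamma$, and let $n$ be the least integer greater than $\min\{\rho_S(g),d_\infty(g)\}$.
We must show that both $d_\infty(g)$ and $\rho_S(g)$ are at most $n+O(1)$.
Write $g$ as in Proposition \ref{propword}, choose $j$ with $t_j\ge n/k_0$, and put $s=s_j$.
By hypothesis, the linear maps
$$V_\infty\to\z,\quad y\mapsto[y,s],\qquad\text{and}\qquad \R^S\to\z,\quad (c_a)\mapsto\sum_{a\in S}c_a[a,s]$$
are onto.
As $s$ lies in the finite set $T$, they have right inverses of norm $O(1)$.

\medskip
\noindent\underline{The bound on $d_\infty(g)$.}
With $v_i=\pi(s_i)$ we have $g=v_1^{t_1}\cdots v_k^{t_k}+z'$, where $z'=z+\sum t_i(s_i-v_i)$ lies in $\z$ and is $O(n)$.
Choose $y\in V_\infty$ with $[y,s]=z'/t_j$ and $y=O(1)$.
By (\ref{eqconj}), replacing the factor $v_j^{t_j}$ by $yv_j^{t_j}y^{-1}$ turns the product $v_1^{t_1}\cdots v_k^{t_k}$ into $g$.
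Therefore $d_\infty(g)\le n+2\|y\|_\infty=n+O(1)$.

\medskip
\noindent\underline{The bound on $\rho_S(g)$.}
Round each $t_i$ up to the nearest multiple $m_i$ of $\#S$.
The word $w=s_1^{m_1}\cdots s_k^{m_k}$ has length $n+O(1)$.
Since $k\le k_0$, formula (\ref{eqprod}) gives $g-w=O(n)$ and $\pi(g-w)=O(1)$.
As $\pi(w)=O(n)$, the error
$$e=w^{-1}g=g-w-\tfrac12[\pi(w),\pi(g-w)]$$
also satisfies $e=O(n)$ and $\pi(e)=O(1)$.
Expand $e-\pi(e)\in\z$ in the vectors $[a,s]$ and round the coefficients.
We get integers $c_a=O(n)$ such that
$$e=\sum_{a\in S}c_a[a,s]+O(1).$$

Cut the subword $s^{m_j}$ of $w$ into $\#S$ blocks $s^\ell$, one for each $a\in S$, where $\ell=m_j/\#S\ge n/(k_0\,\#S)$.
For a given $a$, divide with remainder: $c_a=q\ell+r$ with $0\le r<\ell$ and $q=O(1)$.
Two applications of (\ref{eqconj}) give
\begin{equation}\label{eqkey}
a^{q}\,(a\,s^{r}a^{-1})\,s^{\ell-r}\,a^{-q}=s^\ell+c_a[a,s].
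\end{equation}
The left side is a word in $S$ of length $\ell+2|q|+2$.
Substitute it for the block belonging to $a$, for every $a\in S$.
The result is a word of length $n+O(1)$ whose value is $w'=w+\sum c_a[a,s]$.
Finally,
$$w'^{-1}g=e-\sum_{a\in S}c_a[a,s]=O(1).$$
Since $\Gamma$ is discrete, $w'^{-1}g$ lies in a finite subset of $\Gamma$ independent of $g$.
Hence $\rho_S(g)\le n+O(1)$.
\end{proof}

\begin{ex}
Let $\Gamma=\Z\times H_3(\Z)$, which is a lattice in a singular group.
Let $t$ generate the first factor, let $x,y$ be the standard generators of the second, and let $z$ be their commutator.
The hypothesis of Theorem \ref{thmword} says that no vertex of $K$ lies on the line $\R\pi(t)$.
It fails for the generating set $\{tz,tz^{-1},x,y\}^{\pm1}$, whose rate of convergence is $n^{-1/2}$ by \cite{bre}.
After adding the generators $\{tx,tx^{-1}\}^{\pm1}$ it holds, and the rate becomes $O(n^{-1})$.
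\end{ex}

\subsection{SubFinsler metrics}

Now let $N$ be non-singular, and let $d$ be the subFinsler metric of $(V,\|\cdot\|)$.

\begin{lem}\label{lemconj}
For $p,q\in N$ with $\pi(p)\ne0$, and for $z\in\z$,
$$d(pq+z)\le d(p)+d(q)+O\big(|z|/|\pi(p)|\big).$$
\end{lem}

\begin{proof}
For $x\in V_\infty$ with $|x|=1$, the linear map $A_x:V\to\z$, $a\mapsto[a,x]$, is onto, because $N$ is non-singular and $\pi(V)=V_\infty$.
Its right inverse $A_x^*(A_xA_x^*)^{-1}$ is continuous in $x$, hence bounded on the unit sphere.
By scaling, there is $a\in V$ with $[a,p]=z$ and $\|a\|=O(|z|/|\pi(p)|)$.
By (\ref{eqconj}), $pq+z=apa^{-1}q$, and the triangle inequality applies.
\end{proof}

Taking $d'=d_\infty$ in the next theorem gives (\ref{eqgoal}), and thus Theorem \ref{thm2}.

\begin{thm}\label{thmlie}
Let $N$ be non-singular, and let $d,d'$ be left invariant subFinsler metrics on $N$ with the same body $K$.
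Then $|d(g)-d'(g)|$ is bounded on $N$.
\end{thm}

\begin{proof}
By symmetry, it suffices to show that $d'(g)<n$ implies $d(g)\le n+O(1)$.
Apply Lemma \ref{lemcut} to $d'$, and lift each $x_i\in K=\pi(B)$ to some $b_i\in B$.
Since $b_i-x_i$ lies in $\z$ and is $O(1)$, we obtain
$$g=b_1\cdots b_n+z,\qquad z\in\z,\quad z=O(n).$$
Put $p_i=b_1\cdots b_i$, with $p_0=0$, and let $D=|\pi(p_j)|$ be the largest of the numbers $|\pi(p_i)|$.
If $D>0$, Lemma \ref{lemconj} with $p=p_j$ and $q=b_{j+1}\cdots b_n$ gives
\begin{equation}\label{eqfar}
d(g)\le n+C_1\,n/D.
\end{equation}

For a second bound, choose $v\in V$ with $\pi(v)=\pi(g)=\pi(p_n)$ and $\|v\|=O(D)$.
Then $g-v\in\z$, and by (\ref{eqprod})
$$g-v=\sum_{i=1}^n\Big(b_i+\tfrac12[\pi(p_{i-1}),b_i]\Big)+z-v=O\big(n(D+1)\big).$$
Fix $b\in B\setminus\z$, independently of $g$.
Lemma \ref{lemconj} with $p=b^{n/4}$, $q=b^{-n/4}v$ and the central element $g-v$ gives
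\begin{equation}\label{eqnear}
d(g)\le n/2+C_2(D+1).
\end{equation}
The positive constants $C_1,C_2$ do not depend on $g$ or $n$.
If $C_2D\le n/2$, then $d(g)\le n+C_2$ by (\ref{eqnear}).
Otherwise $d(g)\le n+2C_1C_2$ by (\ref{eqfar}).
\end{proof}

\end{document}
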